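\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[small]{titlesec}
\newcommand{\e}{\mathrm{e}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Eigenvalue estimates for K\"ahler manifolds\\ with large Kato constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In dimension at least three, estimates under a Kato condition on the Ricci curvature require the Kato constant to lie below a dimensional threshold. We show that on closed K\"ahler manifolds several of these estimates have no such threshold. Any bound on the Kato constant gives a Bishop--Gromov type inequality for the supremum of the heat kernel, a Sobolev inequality, and a Cheng-type estimate. If the part of the Ricci curvature below a positive level has bounded Kato constant over a long enough time, we obtain an asymptotically sharp Lichnerowicz estimate, lower bounds for all eigenvalues, a Myers-type diameter bound, and Gromov--Hausdorff precompactness. These last conclusions all fail without the K\"ahler assumption.
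\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold of real dimension $n\geq2$, and let
\[
0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots
\]
be the eigenvalues of $-\Delta\geq0$. A lower bound on the Ricci curvature controls these numbers. If $\Ric\geq k>0$, then the diameter is bounded by Myers' theorem and $\lambda_1\geq nk/(n-1)$. On K\"ahler manifolds the latter improves to $\lambda_1\geq 2k$ \cite{Lic58}. For a lower bound of arbitrary sign, estimates in terms of the diameter are due to Cheng, Zhong--Yang and Li--Yau \cite{Che75,ZY84,LY86}.

The pointwise hypothesis can be weakened. Write $\rho(x)$ for the smallest eigenvalue of $\Ric_x$, and $a_-=\max(0,-a)$. Much of the theory persists if $\rho_-$, or $(\rho-k)_-$, has small $L^p$-mean for some $p>n/2$ \cite{Gal88,PW97,Aub07}. A more general and scale-invariant way to measure a continuous function $V\geq0$ is its \emph{Kato constant}
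\[
\kappa_T(V):=\Big\Vert\int_0^TP_tV\drm t\Big\Vert_\infty ,
\]
where $P_t=\e^{t\Delta}$ is the heat semigroup. We denote the heat kernel by $p_t$.

For small $\kappa_T(\rho_-)$, Rose and Carron obtained Li--Yau and heat kernel estimates \cite{Ros19,Car19}, and Rose and Wei obtained estimates of Zhong--Yang and Cheng type \cite{RW20}. Carron and Rose proved a diameter bound and a Lichnerowicz estimate \cite{CR21}. They need $\kappa_T((\rho-k)_-)$ to lie below a threshold of order $1/n$ for the first, and below $n/(n-1)$ for the second. Carron, Mondello and Tewodrose showed that $\kappa_T(\rho_-)<1/(n-2)$ makes $M$ bi-Lipschitz to an RCD space, and that on surfaces any finite bound is enough \cite{CMT23}.

For $n\geq3$ some threshold is unavoidable. Arbitrarily thin necks have bounded Kato constant, and they destroy the spectral gap; see Section~\ref{sec:example}, and compare the connected sums in \cite{AX25}.

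A main motivation for the Kato condition comes from K\"ahler geometry, where a Kato-type norm of $|\Ric|^2$ stays bounded along the K\"ahler--Ricci flow on Fano manifolds \cite{TZ15}. Such a bound on a power of the curvature greater than one forces smallness at small scales by H\"older's inequality, cf.~\cite{Wu26}. A bound on $\kappa_T(\rho_-)$ itself does not. In this paper we show that on K\"ahler manifolds it suffices nevertheless. Our first result concerns positive curvature.

\begin{thm}\label{thm:positive}
Let $N>n\geq2$ and $\kappa>0$. There are $c,C,\gamma>0$, depending only on $n,N,\kappa$, with the following property. Let $M^n$ be a closed K\"ahler manifold such that, for some $k,T>0$,
\[
\kappa_T((\rho-k)_-)\leq\kappa .
\]
\begin{enumerate}[(i)]
\item We have $\lambda_1\geq 2\e^{-4\kappa}(k-2\kappa/T)$.
\item If $kT\geq C$, then
\[
\lambda_1\geq 2k\big(1-C(kT)^{-\gamma}\big),\qquad \diam M\leq \frac{C}{\sqrt k},
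\]
and for all $j\geq1$, $x\in M$ and $0<r\leq k^{-1/2}$,
\[
\lambda_j\geq c\,k\,j^{2/N},\qquad \frac{\Vol B(x,r)}{\Vol M}\geq c\,(r\sqrt k)^N .
\]
\end{enumerate}
In particular, for fixed $n,\kappa,k$ the manifolds in (ii) form a Gromov--Hausdorff precompact family.
\end{thm}

\begin{remark}
The number $\kappa$ is arbitrary. The only quantity that has to be small is $\kappa/(kT)$, which bounds the $L^1$-mean of $(\rho/k-1)_-$. Some condition of this kind is necessary, since $\kappa_T((\rho-k)_-)=kT$ on a flat torus. The value $2k$ is attained by complex projective space.
\end{remark}

Theorem~\ref{thm:positive} rests on an estimate which needs no positivity. Put
\[
m_t:=\max_{x\in M}p_t(x,x)=\max_{x,y\in M}p_t(x,y).
\]
If $\Ric\geq0$, then $1/m_t$ is comparable to the least volume of a ball of radius $\sqrt t$ \cite{LY86}. The next theorem therefore plays the role of the Bishop--Gromov inequality.

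\begin{thm}\label{thm:heat}
Let $N>n\geq2$ and $\kappa>0$. There is $C=C(n,N,\kappa)$ such that on every closed K\"ahler manifold $M^n$ with $\kappa_T(\rho_-)\leq\kappa$,
\begin{equation}\label{eq:doubling}
m_t\leq C\,(T/t)^{N/2}\,m_T,\qquad 0<t\leq T,
\end{equation}
and
\begin{equation}\label{eq:sobolev}
\Vert v\Vert_{2N/(N-2)}^2\leq C\,m_T^{2/N}\big(T\Vert\nabla v\Vert_2^2+\Vert v\Vert_2^2\big),\qquad v\in W^{1,2}(M).
\end{equation}
\end{thm}

As a consequence, the single number $\Theta_T:=m_T\Vol M\geq1$ bounds the whole spectrum from below, including the first eigenvalue.

\begin{thm}\label{thm:lower}
Under the assumptions of Theorem~\ref{thm:heat} there are $c,C>0$, depending only on $n,N,\kappa$, such that for all $j\geq1$, $x\in M$ and $0<r\leq\sqrt T$,
\[
\lambda_j\geq \frac{c\,j^{2/N}}{\Theta_T^{N+5}\,T},\qquad
\frac{\Vol B(x,r)}{\Vol M}\geq\frac c{\Theta_T}\Big(\frac r{\sqrt T}\Big)^N,\qquad
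\diam M\leq C\,\Theta_T\sqrt T .
\]
\end{thm}

We also obtain a Cheng-type bound. With $T=(\diam M)^2$, it removes the hypothesis $\kappa\leq1/(16n)$ from the corresponding theorem of \cite{RW20} in the K\"ahler case.

\begin{thm}\label{thm:cheng}
For $n\geq2$ and $\kappa>0$ there are $L,C\geq1$ such that every closed K\"ahler manifold $M^n$ with $\kappa_T(\rho_-)\leq\kappa$ satisfies
\[
\lambda_1\leq C\max\big\{T^{-1},(\diam M)^{-2}\big\}.
\]
Moreover, if $\lambda_1T\geq L$, then $\Theta_{L/\lambda_1}\leq2$.
\end{thm}

\begin{remark}
Guo, Phong, Song and Sturm proved Sobolev and eigenvalue estimates for K\"ahler metrics without curvature assumptions \cite{GPSS23}. They assume instead an entropy bound for the volume form relative to a reference metric. Our constants do not depend on the complex manifold, the K\"ahler class or a reference metric, and collapsing is allowed.
\end{remark}

\begin{remark}
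For small $\kappa$, the number $\Theta_T$ is bounded when $\diam M\leq\sqrt T$ \cite{Car19}. We do not know whether this holds on K\"ahler manifolds for large $\kappa$. Thus we do not obtain a Zhong--Yang estimate in terms of the diameter alone. We also do not reach the endpoint $N=n$.
\end{remark}

The paper is organized as follows. In Section~\ref{sec:heat} we first prove Bochner inequalities which hold for every $\kappa$. They come from the Bochner--Kodaira formula for a conformally changed bundle metric. This is a classical device \cite{Kob87,LZZ21}, and a related weighted Lichnerowicz estimate is due to Futaki \cite{Fut88}. We add a small gain of integrability in the spirit of Meyers \cite{Mey63}.

The constants in these inequalities are large, so the curvature term cannot be absorbed directly. To prove Theorem~\ref{thm:heat} we apply Bochner's formula to an extremal function, as in \cite{Rot86,Bak94,CR21}, but for a Gagliardo--Nirenberg quotient with weight $\e^{-A\psi}$. Here $\psi$ is a bounded potential of $\rho_-$, as in the time change of \cite{CMT23}. The new point is that, as $A$ grows, the extremal function avoids the negative curvature, while the estimates we use for it are independent of $A$. Section~\ref{sec:eigen} contains the proofs of the other theorems and the Riemannian counterexample.

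\section{Heat kernel bounds for closed K\"ahler manifolds}\label{sec:heat}

\subsection{Preliminaries}

Integrals are over $M$ and with respect to the volume, unless another measure is shown. Throughout this section $M$ is a closed K\"ahler manifold and $V\geq0$ is a Lipschitz function with
\[
\rho\geq-V,\qquad \kappa_T(V)\leq\kappa .
\]
We will take $V=\rho_-$ or $V=(\rho-k)_-$. Integration over $M$ gives
\begin{equation}\label{eq:mean}
\int V\leq\frac\kappa T\Vol M .
\end{equation}
Define
\[
\psi:=(T^{-1}-\Delta)^{-1}V=\int_0^\infty\e^{-t/T}P_tV\drm t,\qquad K:=\frac{2\kappa}T .
\]
Then $\psi\in C^{2,\alpha}(M)$ for all $\alpha<1$. Splitting the integral into intervals of length $T$ shows $\psi\leq\kappa\sum_{j\geq0}\e^{-j}$. Since $-\Delta\psi=V-\psi/T$, we have
\begin{equation}\label{eq:psi}
0\leq\psi\leq2\kappa,\qquad -\Delta\psi\geq V-K .
\end{equation}
If the metric and $T$ are multiplied by a constant and $V$ is divided by it, then $\kappa_T(V)$ and $\psi$ do not change.

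We use the following theorem of Nash and Varopoulos. It is \cite[Theorems~2.4.2 and 2.4.6]{Dav89}, applied to the semigroup $\e^{-t}P_t$.

\begin{thm}\label{thm:nash}
Let $N>2$ and $S>0$, and suppose that for all $v\in W^{1,2}(M)$
\[
\Vert v\Vert_2^{2+4/N}\leq S\big(\Vert\nabla v\Vert_2^2+\Vert v\Vert_2^2\big)\Vert v\Vert_1^{4/N}.
\]
Then $m_t\leq C(N)(S/t)^{N/2}$ for $0<t\leq1$, and for all $v\in W^{1,2}(M)$
\[
\Vert v\Vert_{2N/(N-2)}^2\leq C(N)\,S\big(\Vert\nabla v\Vert_2^2+\Vert v\Vert_2^2\big).
\]
\end{thm}

\subsection{Bochner inequalities for large Kato constant}

Let $J$ be the complex structure. For $f\in C^3(M)$, split the Hessian $H=\nabla^2f$ orthogonally as $H=H^++H^-$, where
\[
H^\pm(\xi,\zeta):=\tfrac12\big(H(\xi,\zeta)\pm H(J\xi,J\zeta)\big).
\]
We identify symmetric tensors with endomorphisms. The K\"ahler condition enters only through the next lemma.

\begin{lem}\label{lem:twisted}
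Let $f\in C^3(M)$ and $\Psi\in C^2(M)$ with $\Psi\leq0$. The vector field
\[
Y_1:=H^+\nabla f-\tfrac12(\Delta f)\nabla f+\e^{\Psi}\Big((H^--H^+)\nabla f+\tfrac12|\nabla f|^2\nabla\Psi\Big)
\]
satisfies
\[
\dv Y_1\geq\e^\Psi\big(\rho+\tfrac12\Delta\Psi\big)|\nabla f|^2-\tfrac12(\Delta f)^2 .
\]
\end{lem}

\begin{proof}
In holomorphic coordinates $H^+$ has components $f_{i\bar j}$. As the metric is K\"ahler, $\nabla_lf_{i\bar j}=\nabla_if_{l\bar j}$. Taking the trace gives $\dv H^+=\frac12\nabla\Delta f$, and hence
\begin{equation}\label{eq:plus}
\dv\big(H^+\nabla f-\tfrac12(\Delta f)\nabla f\big)=|H^+|^2-\tfrac12(\Delta f)^2 .
\end{equation}
On any manifold $\dv H=\nabla\Delta f+\Ric(\nabla f)$. Thus $\dv(H^--H^+)=\Ric(\nabla f)$, and the divergence of the remaining part of $Y_1$ equals $\e^\Psi$ times
\begin{multline*}
\Ric(\nabla f,\nabla f)+\tfrac12(\Delta\Psi)|\nabla f|^2-|H^+|^2\\
+\Big[|H^-|^2+2H^-(\nabla f,\nabla\Psi)+\tfrac12|\nabla f|^2|\nabla\Psi|^2\Big].
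\end{multline*}
Since $H^-$ anticommutes with $J$, its eigenvalues come in opposite pairs. So its operator norm is at most $|H^-|/\sqrt2$, and the bracket is at least $(|H^-|-|\nabla f||\nabla\Psi|/\sqrt2)^2\geq0$. Now add \eqref{eq:plus} and use $\e^\Psi\leq1$.
\end{proof}

\begin{prop}\label{prop:bochner}
There are $C>0$ and $\delta_0\in(0,1]$, depending only on $n$ and $\kappa$, such that the following holds for all $f\in C^3(M)$.
\begin{enumerate}[(i)]
\item We have $\int|\nabla^2f|^2\leq C\int\big((\Delta f)^2+K|\nabla f|^2\big)$.
\item If $f>0$, $K\leq1$, $0<\delta\leq\delta_0$ and $\gamma=\delta/(1+\delta)$, then
\[
\int V|\nabla f|^2\leq C\Big(\int Vf^2\Big)^{\gamma}\Big(\int\Big(1+\Big|\frac{\Delta f}f\Big|^{2+\delta}\Big)f^2\Big)^{1-\gamma}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Adding a constant, we may assume $f>0$ in (i) as well. Take $Y_1$ with $\Psi=-4\psi$, and put
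\[
Y_2:=H\nabla f-(\Delta f)\nabla f,\quad Y_3:=-\e^{-\psi}|\nabla f|^2\nabla\psi,\quad Y_4:=-\frac{|\nabla f|^2}f\nabla f .
\]
Lemma~\ref{lem:twisted}, \eqref{eq:psi}, the bound $|\Delta f|\leq\sqrt n|H|$ and Young's inequality give
\begin{align*}
\dv Y_1&\geq\e^{-8\kappa}V|\nabla f|^2-2K|\nabla f|^2-\tfrac12(\Delta f)^2,\\
\dv Y_2&=|H|^2+\Ric(\nabla f,\nabla f)-(\Delta f)^2\geq|H|^2-V|\nabla f|^2-(\Delta f)^2,\\
\dv Y_3&=\e^{-\psi}\big((|\nabla\psi|^2-\Delta\psi)|\nabla f|^2-2H(\nabla f,\nabla\psi)\big)\\
&\geq\tfrac12\e^{-2\kappa}|\nabla\psi|^2|\nabla f|^2-K|\nabla f|^2-2|H|^2,\\
\dv Y_4&=\frac{|\nabla f|^4}{f^2}-\frac{(\Delta f)|\nabla f|^2+2H(\nabla f,\nabla f)}f
\geq\frac{|\nabla f|^4}{2f^2}-\frac{(\sqrt n+2)^2}2|H|^2 .
\end{align*}
Let $b:=1+4\e^{2\kappa}+(\sqrt n+2)^2$ and
\begin{align*}
Z&:=\e^{8\kappa}(1+b)Y_1+bY_2+2\e^{2\kappa}Y_3+2Y_4,\\
Q&:=|H|^2+(V+|\nabla\psi|^2)|\nabla f|^2+|\nabla f|^4/f^2 .
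\end{align*}
Then there is $C_1=C_1(n,\kappa)\geq1$ with
\begin{equation}\label{eq:Z}
\dv Z\geq Q-C_1\big((\Delta f)^2+K|\nabla f|^2\big),\qquad |Z|\leq C_1|\nabla f|\sqrt Q .
\end{equation}
Integration gives (i).

For (ii), put $w:=|\nabla f|/f$, $z:=|\Delta f|/f$ and $\Phi:=(1+w^2)^\delta$. We have
\[
|\nabla w^2|\leq\frac{2w}f\big(|H|+fw^2\big)\leq\frac{4w}f\sqrt Q ,
\]
so $|Z||\nabla\Phi|\leq4C_1\delta\,\Phi Q$. Let $\delta_0:=1/(8C_1)$. Multiplying the first inequality of \eqref{eq:Z} by $\Phi$ and integrating by parts yields
\[
\int\Phi\,(Vw^2+w^4)f^2\leq\int\Phi Q\leq2C_1\int\Phi\,(z^2+w^2)f^2 .
\]
At points where $2C_1(z^2+w^2)>w^4$ we have $w^2\leq C(1+z)$. Hence everywhere
\[
2C_1\Phi\,(z^2+w^2)\leq\Phi w^4+C(1+z^{2+\delta}).
\]
It follows that $\int Vw^{2+2\delta}f^2\leq C\int(1+z^{2+\delta})f^2$. H\"older's inequality for the measure with density $Vf^2$ now gives (ii).
\end{proof}

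\subsection{Proof of Theorem~\ref{thm:heat}}

Fix $N>n$ and put $\eta:=\frac12(1-n/N)$. For $\theta\in(0,\frac12)$ let $q:=2N/(N-2\theta)$. Then $2<q<4$ and
\begin{equation}\label{eq:q}
1-\frac2q=\frac{2\theta}N,\qquad \frac{q-2}{2\theta}=\frac qN .
\end{equation}
We fix $\theta=\theta(n,N)$ so small that
\begin{equation}\label{eq:theta}
\frac{qn}N\Big(\frac1{2(1-\theta)}+3\theta\Big)\leq1-\eta .
\end{equation}
This is possible because the left side tends to $1-2\eta$ as $\theta\to0$. For $A\geq1$ and $0\neq v\in W^{1,2}(M)$ define
\[
\mathcal E(v):=\Vert\nabla v\Vert_2^2+T^{-1}\Vert v\Vert_2^2,\qquad
F_A(v):=\frac{\big(\int\e^{-A\psi}|v|^q\big)^{2/q}}{\mathcal E(v)^\theta\,\Vert v\Vert_2^{2-2\theta}} .
\]

The functional $F_A$ has a positive maximizer. Indeed, $n(\frac12-\frac1q)=n\theta/N<\theta$. So the Gagliardo--Nirenberg inequality on the fixed manifold $M$ gives $F_A(v)\leq C(M,T,q)\,\mathcal E(v)^{-\theta(1-n/N)}$ when $\Vert v\Vert_2=1$. A normalized maximizing sequence is therefore bounded in $W^{1,2}$, which embeds compactly into $L^q$. We obtain a maximizer $f\geq0$. It solves a subcritical semilinear equation, \eqref{eq:EL} below, so it is positive and $C^4$ by elliptic regularity and the maximum principle.

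The main step is to show that, for suitable $A$, this maximizer cannot concentrate below the scale $\sqrt T$.

\begin{prop}\label{prop:extremal}
There are $A,C\geq1$, depending only on $n,N,\kappa$, such that every positive maximizer $f$ of $F_A$ satisfies $\mathcal E(f)\leq C\,T^{-1}\Vert f\Vert_2^2$.
\end{prop}

\begin{proof}
Scaling the metric as described after \eqref{eq:psi} multiplies $F_A$ by a constant. We may thus assume $\Vert f\Vert_2=\mathcal E(f)=1$, and we have to bound $T$ from above. Since $K=2\kappa/T$, it suffices to find $A=A(n,N,\kappa)$ for which the assumptions
\begin{equation}\label{eq:contra}
T^{-1}\leq\theta,\qquad AK\leq\theta\eta/n
\end{equation}
lead to a contradiction. In this proof, constants $C$ depend only on $n,N,\kappa$, and \emph{not on $A$}.

Write $\la v\ra:=\int vf^2$ and $\Vert v\Vert:=\la|v|^2\ra^{1/2}$, and put
\[
u:=\log f,\quad w:=|\nabla u|,\quad I:=\la w^2\ra=1-T^{-1},\quad
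\sigma:=\frac{\e^{-A\psi}f^{q-2}}{\int\e^{-A\psi}f^q}.
\]
Then $1-\theta\leq I\leq1$ and $\la\sigma\ra=1$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\frac{\Delta f}f=\Delta u+w^2=\frac{a-\sigma}\theta,\qquad a:=1-\theta I\in[\tfrac12,1].
\end{equation}
By \eqref{eq:psi},
\begin{equation}\label{eq:logsigma}
\Delta\log\sigma\geq A(V-K)+(q-2)\Delta u .
\end{equation}
Set
\[
h:=\Vert\nabla^2u\Vert,\qquad G:=\la|\nabla\sigma|^2/\sigma\ra,\qquad X:=h^2+G .
\]
We will bound $\la Vw^2\ra$ from below by a fixed multiple of $X$, and from above by a multiple of $X$ which tends to zero as $A\to\infty$.

\medskip\noindent\emph{Step 1: elementary bounds.}
We have $\Vert\Delta u\Vert\leq\sqrt n\,h$. Integration by parts gives
\[
\la\Delta u\ra=-2I,\qquad
\la w^4\ra=-\tfrac12\la w^2\Delta u+2\nabla^2u(\nabla u,\nabla u)\ra .
\]
By \eqref{eq:EL}, $\sigma-1=-\theta(\Delta u+w^2-\la\Delta u+w^2\ra)$. The Cauchy--Schwarz inequality therefore yields
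\begin{equation}\label{eq:elem}
2I\leq\sqrt n\,h,\qquad \Vert w^2\Vert\leq2\sqrt n\,h,\qquad \Vert\sigma-1\Vert\leq3\theta\sqrt n\,h .
\end{equation}
In particular $X\geq h^2\geq1/n$, and $\la\sigma^2\ra=1+\Vert\sigma-1\Vert^2\leq CX$.

\medskip\noindent\emph{Step 2: the lower bound.}
Bochner's formula and \eqref{eq:EL} give
\[
\tfrac12f^{-2}\dv(f^2\nabla w^2)=|\nabla^2u|^2+\Ric(\nabla u,\nabla u)-\theta^{-1}\nabla u\cdot\nabla\sigma .
\]
We have $\la\nabla u\cdot\nabla\sigma\ra=-\frac12\la\Delta\sigma\ra$, and $\la\Delta\sigma\ra\geq G-AK+(q-2)\la\sigma\Delta u\ra$ by \eqref{eq:logsigma}. Taking means and using \eqref{eq:q}, we find
\[
h^2+\frac G{2\theta}+\frac qN\la\sigma\Delta u\ra\leq\la Vw^2\ra+\frac{AK}{2\theta}.
\]
By \eqref{eq:elem},
\[
\la\sigma\Delta u\ra\geq-2I-\Vert\sigma-1\Vert\Vert\Delta u\Vert\geq-n\Big(\frac1{2I}+3\theta\Big)h^2 .
\]
Moreover $AK/(2\theta)\leq\eta/(2n)\leq\eta h^2/2$. With \eqref{eq:theta} we conclude that
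\begin{equation}\label{eq:lowerR}
\la Vw^2\ra\geq\frac\eta2X .
\end{equation}

\medskip\noindent\emph{Step 3: a higher moment of $\sigma$.}
We compare $f$ with $v:=f\sqrt\sigma$. We have $\Vert v\Vert_2=1$ and, by \eqref{eq:EL},
\[
\mathcal E(v)=\frac G4+\Big\la\sigma\Big(\frac1T-\frac{\Delta f}f\Big)\Big\ra
\leq\frac G4+1+\frac{\la\sigma^2\ra}\theta\leq CX .
\]
The inequality $F_A(v)\leq F_A(f)$ reads $\la\sigma^{1+q/2}\ra\leq\mathcal E(v)^{\theta q/2}$. As $\theta q/2<1$ and $X\geq1/n$, the right side is at most $CX$. Put $\delta:=\min\{\delta_0,q/2-1\}$. Since $|\Delta f|/f\leq(1+\sigma)/\theta$, we get
\begin{equation}\label{eq:moment}
\big\la1+|\Delta f/f|^{2+\delta}\big\ra\leq CX .
\end{equation}

\medskip\noindent\emph{Step 4: the maximizer avoids $V$.}
Taking the mean of \eqref{eq:logsigma} gives
\[
A\la V\ra\leq AK+2(q-2)I+\la\Delta\log\sigma\ra\leq5+\la\Delta\log\sigma\ra .
\]
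By \eqref{eq:EL},
\[
\la\Delta\log\sigma\ra=\int\log(\sigma/a)\,\Delta(f^2)
=2\Big\la\log(\sigma/a)\Big(w^2+\frac{a-\sigma}\theta\Big)\Big\ra .
\]
Here $(a-\sigma)\log(\sigma/a)\leq0$ and $\log(\sigma/a)\leq2\sigma$. So the right side is at most $4\Vert w^2\Vert\Vert\sigma\Vert\leq CX$, and
\begin{equation}\label{eq:cost}
\la V\ra\leq CX/A .
\end{equation}

We have $K\leq1$ by \eqref{eq:contra}. Proposition~\ref{prop:bochner}(ii), together with \eqref{eq:moment} and \eqref{eq:cost}, gives
\[
\la Vw^2\ra\leq CA^{-\gamma}X,\qquad \gamma=\delta/(1+\delta).
\]
For $A=A(n,N,\kappa)$ large enough this contradicts \eqref{eq:lowerR}.
\end{proof}

From now on $c,C>0$ depend only on $n,N,\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
By scaling, let $T=1$. Take $V=\rho_-$, and let $A$ and $f$ be as in Proposition~\ref{prop:extremal}, with $\Vert f\Vert_2=1$. Then $1\leq\mathcal E(f)\leq C$. Since $\e^{-2A\kappa}\leq\e^{-A\psi}\leq1$, the maximality of $f$ implies
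\begin{equation}\label{eq:GN}
\Vert v\Vert_q^2\leq C\Vert f\Vert_q^2\,\mathcal E(v)^\theta\Vert v\Vert_2^{2-2\theta},\qquad v\in W^{1,2}(M).
\end{equation}

To estimate $\Vert f\Vert_q$, define $s>0$ by $s^{q-2}=2^{-q}\Vert f\Vert_q^q$, and let $v:=\max(f-s,0)$. We have $\Vert\min(f,s)\Vert_q^q\leq s^{q-2}$, so $\Vert v\Vert_q\geq\frac12\Vert f\Vert_q$. As $\mathcal E(v)\leq C$, inequality \eqref{eq:GN} gives $\Vert v\Vert_2\geq c$. Also $\Vert v\Vert_1\leq1/s$, because $v\leq f^2/s$. Jensen's inequality for the spectral measure of $v$ now shows
\[
c\leq\Vert v\Vert_2^2\exp\Big(-\frac{\Vert\nabla v\Vert_2^2}{\Vert v\Vert_2^2}\Big)
\leq\int vP_1v\leq m_1\Vert v\Vert_1^2\leq\frac{m_1}{s^2}.
\]
Hence $\Vert f\Vert_q^2=4s^{2(1-2/q)}\leq Cm_1^{2\theta/N}$.

Now let $v$ be arbitrary. Insert the last bound into \eqref{eq:GN}, and use H\"older's inequality $\Vert v\Vert_2\leq\Vert v\Vert_1^{\beta}\Vert v\Vert_q^{1-\beta}$, where $\beta/(1-\beta)=1-2/q=2\theta/N$. The result is
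\[
\Vert v\Vert_2^{2+4/N}\leq Cm_1^{2/N}\,\mathcal E(v)\,\Vert v\Vert_1^{4/N},
\]
and Theorem~\ref{thm:nash} finishes the proof.
\end{proof}

\section{Eigenvalue bounds for closed K\"ahler manifolds}\label{sec:eigen}

Let $\mu$ be the volume measure normalized to total mass one. The expansion of $p_t(x,x)$ in eigenfunctions shows that $\Theta_t$ is non-increasing, that
\begin{equation}\label{eq:trace}
(j+1)\e^{-\lambda_jt}\leq\Theta_t ,
\end{equation}
and that an eigenfunction $u$ with eigenvalue $\lambda$ and $\int u^2\drm\mu=1$ satisfies
\begin{equation}\label{eq:sup}
\Vert u\Vert_\infty^2\leq\e^{\lambda t}\Theta_t .
\end{equation}

\subsection{Proofs of Theorems~\ref{thm:lower} and \ref{thm:cheng}}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T=1$ and $\Theta=\Theta_1$. The volume bound follows from \eqref{eq:sobolev} in the usual way. For $0<r\leq1$ put $\omega(r):=m_1r^{-N}\Vol B(x,r)$. The test function $\max(r-d(x,\cdot),0)$ gives $\omega(r)\geq c\,\omega(r/2)^{1-2/N}$. The infimum of $\omega$ is positive because $N>n$, so it is at least $c^{N/2}$. Placing disjoint unit balls along a minimizing geodesic gives the diameter bound.

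Next we show
\begin{equation}\label{eq:gap}
\lambda_1\geq c\,\Theta^{-N-4}.
\end{equation}
We may assume $\lambda:=\lambda_1\leq1$. Let $u$ be a corresponding eigenfunction with $\int u^2\drm\mu=1$. Proposition~\ref{prop:bochner}(i) gives $\int|\nabla^2u|^2\drm\mu\leq C\lambda$. Apply \eqref{eq:sobolev} to $|\nabla u|$ and use H\"older's inequality. For every measurable set $E$ we obtain
\begin{equation}\label{eq:noneck}
\int_E|\nabla u|^2\drm\mu\leq C\lambda\,(\Theta\mu(E))^{2/N}.
\end{equation}

Put $a:=1/(4\sqrt{\e\Theta})$. As $u$ has mean zero, \eqref{eq:sup} gives
\[
\int_{\{u>0\}}u\drm\mu=\frac12\int|u|\drm\mu\geq\frac1{2\Vert u\Vert_\infty}\geq2a .
\]
Thus $\int_{\{u>s\}}u\drm\mu\geq a$ for $0\leq s\leq a$. Let $U\subset[0,a]$ be an interval, and test the equation for $u$ with $\int_0^u\mathbf 1_U$. This gives
\[
\int_{\{u\in U\}}|\nabla u|^2\drm\mu=\lambda\int_U\int_{\{u>s\}}u\drm\mu\drm s\geq\lambda a|U| .
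\]
Comparison with \eqref{eq:noneck} yields $\mu(\{u\in U\})\geq c\,\Theta^{-1}(a|U|)^{N/2}$.

Divide $[0,a]$ into $\ell:=\lceil\e\Theta\rceil$ equal intervals. For each of them choose a $(3\ell/a)$-Lipschitz function $\chi_i$ which vanishes outside the interval and equals one on its middle third. The functions $\chi_i(u)$ are non-zero on disjoint open sets. Their Rayleigh quotients are at most
\[
C\,(\ell/a)^2\lambda\cdot\Theta\,(\ell/a^2)^{N/2}\leq C\,\Theta^{N+4}\lambda .
\]
By the min-max principle, $\lambda_{\ell-1}\leq C\Theta^{N+4}\lambda$. On the other hand $\lambda_{\ell-1}\geq1$ by \eqref{eq:trace}. This proves \eqref{eq:gap}.

Finally let $j\geq1$. If $\lambda_j\geq1$, then \eqref{eq:trace} and \eqref{eq:doubling} with $t=1/\lambda_j$ give $j\leq C\Theta\lambda_j^{N/2}$. If $\lambda_j<1$, then $j\leq\e\Theta$ by \eqref{eq:trace}, and we use \eqref{eq:gap}. In both cases $\lambda_j\geq c\,\Theta^{-N-5}j^{2/N}$.
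\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheng}]
Take $N=n+1$. Suppose that $s:=L/\lambda_1\leq T$, so that $\kappa_s(\rho_-)\leq\kappa$. The eigenfunction expansion and \eqref{eq:doubling}, with $s$ in place of $T$, give
\[
\Theta_s-1\leq\e^{-\lambda_1s/2}\Theta_{s/2}\leq C\e^{-L/2}\Theta_s .
\]
Choose $L\geq1$ with $C\e^{-L/2}\leq\frac12$. Then $\Theta_s\leq2$, and Theorem~\ref{thm:lower} gives $\diam M\leq C\sqrt s$. This says $\lambda_1\leq C(\diam M)^{-2}$. In the remaining case $\lambda_1<L/T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:positive}}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
By scaling, let $k=1$. Take $V=(\rho-1)_-\geq\rho_-$. Let $u$ be an eigenfunction for $\lambda_1$ with $\int u^2\drm\mu=1$.

(i) We may assume $K=2\kappa/T<1$. For $\Psi=-2\psi$ we have $\rho+\frac12\Delta\Psi\geq1-K$ by \eqref{eq:psi}. Integrating the inequality of Lemma~\ref{lem:twisted} with $f=u$ gives
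\[
\e^{-4\kappa}(1-K)\lambda_1\leq\tfrac12\lambda_1^2 ,
\]
which is the claim.

(ii) Put $T_1:=L\e^{4\kappa}$, with $L$ from Theorem~\ref{thm:cheng}, and assume $T\geq\max\{4\kappa,T_1\}$. By (i), $\lambda_1\geq\e^{-4\kappa}$, so $L/\lambda_1\leq T_1\leq T$. Theorem~\ref{thm:cheng} gives $\Theta_{T_1}\leq2$. Theorem~\ref{thm:lower}, applied with $T_1$ in place of $T$, gives the bounds on $\lambda_j$, on the volume of balls and on the diameter. These bound the number of disjoint balls of any given radius, so precompactness follows from Gromov's criterion.

It remains to sharpen the bound on $\lambda_1$. We may assume $\lambda_1\leq2$. By \eqref{eq:sup}, the function $f:=u+2\Vert u\Vert_\infty$ satisfies $1\leq f\leq C$ and $|\Delta f|/f\leq2$. Proposition~\ref{prop:bochner}(ii) with $\delta=\delta_0$, together with \eqref{eq:mean}, gives
\[
\int V|\nabla u|^2\drm\mu\leq C\Big(\int V\drm\mu\Big)^\gamma\leq CT^{-\gamma}.
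\]
Lemma~\ref{lem:twisted} with $\Psi=0$ yields
\[
\tfrac12\lambda_1^2\geq\int\rho|\nabla u|^2\drm\mu\geq\lambda_1-CT^{-\gamma}.
\]
Since $\lambda_1\geq\e^{-4\kappa}$, we obtain $\lambda_1\geq2-CT^{-\gamma}$.
\end{proof}

\subsection{A Riemannian counterexample}\label{sec:example}

A ring of round spheres joined by thin necks shows that Theorem~\ref{thm:positive} needs the K\"ahler assumption.

\begin{prop}
For every $n\geq3$ there is $\kappa=\kappa(n)$ with the following property. For all $T>0$ and all integers $\ell\geq2$ there is a metric on $S^1\times S^{n-1}$ with
\[
\kappa_T\big((\rho-(n-1))_-\big)\leq\kappa,\qquad \lambda_1\leq4/\ell^2,\qquad \diam\geq\ell\pi/2 .
\]
\end{prop}

\begin{proof}
Fix a smooth, even, positive function $\zeta$ with $\zeta(s)=|s|$ for $|s|\geq1$. For small $\varepsilon>0$ let $\phi$ be the $\pi$-periodic function with $\phi(r)=\sin(\varepsilon\zeta(r/\varepsilon))$ for $|r|\leq\pi/2$. Consider the metric
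\[
\mathrm dr^2+\phi(r)^2g_{S^{n-1}}\quad\text{on}\quad(\mathbb R/\ell\pi\mathbb Z)\times S^{n-1}.
\]
Its diameter is at least $\ell\pi/2$. The test function $\e^{2ir/\ell}$ has mean zero and gives $\lambda_1\leq4/\ell^2$.

The metric has sectional curvature one outside the necks $\{\operatorname{dist}(r,\pi\mathbb Z)\leq\varepsilon\}$. In the necks $|\Ric|\leq C\varepsilon^{-2}$, where $C=C(n)$. Hence $V:=(\rho-(n-1))_-$ is an even periodic function of $r$ with $\int_0^{\pi/2}V\phi^{n-1}\drm r\leq C\varepsilon^{n-2}$, and its mean $\bar V$ is at most $C\varepsilon^{n-2}$. The even periodic solution $\psi$ of $-\Delta\psi=V-\bar V$ satisfies
\[
|\psi'(r)|=\phi(r)^{1-n}\Big|\int_0^r(V-\bar V)\phi^{n-1}\drm s\Big|
\leq C\varepsilon^{n-2}(\varepsilon+r)^{1-n},\qquad0\leq r\leq\frac\pi2 .
\]
Since $n\geq3$, the oscillation of $\psi$ is at most $C$. Therefore
\[
\int_0^TP_tV\drm t=T\bar V+\psi-P_T\psi\leq C(1+T\varepsilon^{n-2}),
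\]
and it suffices to choose $\varepsilon$ with $T\varepsilon^{n-2}\leq1$.
\end{proof}

\end{document}
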